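# The perimeter of the convex hull of a continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex hull of a plane continuum of logarithmic capacity one is shown to have perimeter less than $8.6$. The previous bound, from 1959, was $9.173$, and the conjectured maximum is $8.248\ldots$. We do not settle the conjecture, but we show that the maximum is attained by a polygonal hull and that the conjecture holds for triangles.

## 1. Introduction

Let $E$ be a continuum in the plane, that is, a compact connected set with more than one point. Let $\operatorname{cap}E$ be its logarithmic capacity and $P(E)$ the perimeter of its convex hull, a segment being counted twice. In 1959, Pólya and Schiffer [6] and Pommerenke [7] proved that $P(E)\le 8\operatorname{cap}E$ when $E$ is convex. This fails without convexity. The three-pointed star
$$E^*=\{w: w^3\in[0,4]\}$$
has capacity one, while
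$$P(E^*)=3^{3/2}2^{2/3}=8.248\ldots .$$

Put $\alpha=\sup P(E)/\operatorname{cap}E$, the supremum being over all continua. Pommerenke [7] showed that $\alpha<9.173$, and it is conjectured that $\alpha=P(E^*)$. Both statements are recorded by Eremenko and Hayman [2], who used $\alpha$ to estimate lengths of lemniscates. We know of no later improvement of the upper bound.

**Theorem 1.** *Every plane continuum $E$ satisfies*
$$P(E)<8.598\operatorname{cap}E .$$

This removes more than three fifths of the gap between the two bounds, and it is within $4.3$ percent of the conjectured value. By Cauchy's formula, the mean width of a continuum of capacity one is therefore less than $2.737$, where the earlier bound gave $2.920$.

Theorem 1 falls short of determining $\alpha$. Two results about the exact maximum are stated in §2.

## 2. The main ideas

Assume that $\operatorname{cap}E=1$, and let
$$f(z)=z+b_0+b_1z^{-1}+b_2z^{-2}+\cdots$$
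map $|z|>1$ conformally onto the unbounded component $\Omega$ of the complement of $E$. Write $M_r$ for the mean value over the circle $|z|=r$.

The first step, for which we claim no novelty, is to replace $E$ by a level curve. We shall see that
$$P(E)\le 2\pi r\,M_r(|f'|)-2\pi\frac{(r-1)^2}{r}\qquad(r>1).\tag{1}$$
At $r=\sqrt2$, the Cauchy–Schwarz inequality and the area theorem turn (1) into the classical bound $\pi(4+\sqrt{10}-3\sqrt2)=9.172\ldots$.

When $f'$ is close to $1$, Cauchy–Schwarz overestimates $M_r(|f'|)-1$ by a factor of two. The second step recovers this factor from the fact that $f'$ has no zeros. We apply the inequality between the arithmetic and geometric means to Laplacians, and then use subharmonicity.

**Theorem 2.** *Let $F$ be holomorphic and free of zeros on $|z|\ge r$, including $\infty$, with $F(\infty)=1$. Take the branch of $\log F$ that vanishes at $\infty$. Then*
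$$M_r(|F|)\le 1+\tfrac18M_r(|F-1|^2)+\tfrac18M_r(|\log F|^2).$$

For $F=f'$, the area theorem controls the first mean on the right and the Grunsky inequalities control the second.

The third step concerns extremal continua. We deform one by a map depending on a complex parameter and average over the argument of the parameter. Each short side of the hull then produces a gain in perimeter that must be offset by a gain in capacity. This can happen for only boundedly many sides.

**Theorem 3.** *The supremum $\alpha$ is attained by a continuum whose convex hull is a polygon. This continuum has the least capacity among all continua containing the vertices of the polygon.*

The proof gives an explicit, though very large, bound for the number of vertices. The determination of $\alpha$ is thus a problem in finitely many variables. For three vertices it can be solved.

**Theorem 4.** *If $w_1,w_2,w_3$ lie in a continuum $E$, then*
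$$|w_1-w_2|+|w_2-w_3|+|w_3-w_1|\le 3^{3/2}2^{2/3}\operatorname{cap}E .$$
*Equality holds only when $E$ is similar to $E^*$ and the three points are its tips.*

Theorem 4 implies Goluzin's sharp bound for the product of the three distances [3]. It is close to Kuz'mina's study of least capacity for three points [4], and may also be obtainable from that theory. We give a short direct proof.

## 3. Proofs of Theorems 1 and 2

We use three classical facts about univalent functions, all of which are in [1].

* *Growth theorem.* If $\varphi(\zeta)=\zeta+\cdots$ is univalent in the unit disc, then $|\varphi(\zeta)|\le|\zeta|/(1-|\zeta|)^2$.
* *Area theorem.* $\sum_{n\ge1}n|b_n|^2\le1$.
* *Grunsky inequalities.* Define $\gamma_{jk}=\gamma_{kj}$ by
$$\log\frac{f(z)-f(\zeta)}{z-\zeta}=-\sum_{j,k\ge1}\gamma_{jk}z^{-j}\zeta^{-k}.$$
Then $\sum_{k\ge1}jk|\gamma_{jk}|^2\le1$ for every $j$.

*Proof of (1).* Let $w\in E$. The growth theorem, applied to $\varphi(\zeta)=1/(f(1/\zeta)-w)$, gives
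$$|f(z)-w|\ge\delta:=\frac{(r-1)^2}{r}\qquad(|z|=r).$$
The Jordan curve $\Gamma=f(\{|z|=r\})$ surrounds $E$. Its convex hull therefore contains the $\delta$-neighbourhood of the convex hull of $E$. That neighbourhood has perimeter $P(E)+2\pi\delta$. The perimeter of the convex hull of $\Gamma$ is at most the length of $\Gamma$, which is $2\pi rM_r(|f'|)$. ∎

*Proof of Theorem 2.* For $s=x+iy$ put
$$U(s)=\tfrac18|e^s-1|^2+\tfrac18|s|^2-|e^s|.$$
Then
$$\Delta U=\tfrac12(e^{2x}+1)-e^x\ge0.$$
Hence $U(\log F)$ is subharmonic on $|z|\ge r$, including $\infty$. Its mean over $|z|=r$ is at least its value at $\infty$, which is $U(0)=-1$. ∎

For the rest of this section we take
$$r=\sqrt{5/3},\qquad q=r^{-2}=3/5 .$$

**Lemma 1.** $M_r(|\log f'|^2)<0.4535$.

*Proof.* We have $\log f'(z)=-\sum_{n\ge2}s_nz^{-n}$, where $s_n=\sum_{j+k=n}\gamma_{jk}$. Define weights
$$\mu_2=2q^3-q^2=0.072,\qquad \mu_j=q^{2j}/j\quad(j\ne2).$$
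Note that $\mu_2=q^4/2+0.0072$. By Cauchy–Schwarz,
$$q^n|s_n|^2\le S_n\sum_{j+k=n}\frac{\mu_j+\mu_k}{2}\,jk|\gamma_{jk}|^2,
\qquad S_n=\sum_{j+k=n}\frac{2q^n}{jk(\mu_j+\mu_k)}.\tag{2}$$

We claim that $S_n\le1$ for all $n\ge 2$. The weights were chosen so that $S_2=S_3=1$. Since $\mu_j\ge q^{2j}/j$ for every $j$,
$$S_n\le\sum_{j+k=n}\frac{2}{kq^{j-k}+jq^{k-j}} .$$
For $n=4,5,6$ the right side is less than $0.97$, $0.86$ and $0.78$, respectively.

For larger $n$, put $d=k-j$. In each denominator the larger coefficient multiplies the larger of $q^d$ and $q^{-d}$, so the denominator is at least $\frac n2(q^d+q^{-d})$. Thus
$$S_n\le\frac2n\sum_{d\equiv n\ (\mathrm{mod}\ 2)}\frac{2}{q^d+q^{-d}} .$$
The sum over even $d$ is at most $1+4q^2/(1-q^2)=3.25$. The sum over odd $d$ is at most $4/(q+q^{-1})+4q^3/(1-q^2)<3.12$. Hence $S_n\le6.5/n<1$ for $n\ge7$, and the claim follows.

Now sum (2) over $n$. By the symmetry of $\gamma_{jk}$ and the Grunsky inequalities,
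$$M_r(|\log f'|^2)\le\sum_j\mu_j\sum_kjk|\gamma_{jk}|^2\le\sum_j\mu_j=\log\frac{25}{16}+0.0072<0.4535 .\qquad∎$$

*Proof of Theorem 1.* The area theorem gives
$$M_r(|f'-1|^2)=\sum_{n\ge1}n^2|b_n|^2q^{n+1}\le\max_{n\ge1}nq^{n+1}=2q^3=0.432 .$$
By Theorem 2 and Lemma 1,
$$M_r(|f'|)<1+\frac{0.432+0.4535}{8}<1.11069 .$$
Substituting in (1), we obtain
$$P(E)<2\pi\Big(2-\frac1r+0.11069\,r\Big)<2\pi(1.22541+0.14291)<8.598 .\qquad∎$$

## 4. Extremal polygons

For $n\ge3$, let $\alpha_n$ be the supremum of the perimeter of the convex hull of $n$ points lying in a continuum of capacity one. The sequence $\alpha_n$ is nondecreasing and tends to $\alpha$.

Each $\alpha_n$ is attained. Indeed, the maps $f$ with $b_0=0$ form a compact family, their omitted values lie in $|w|\le2$, and a limit of omitted values is omitted by the limit map, by Hurwitz's theorem.

Fix $n$, an extremal continuum $E$ of capacity one, and an extremal polygon $K$, with perimeter $L=\alpha_n$. Since $L\ge P(E^*)>8$ and $\operatorname{diam}E\le4$, the polygon is not a segment. Let $w_1,\dots,w_m$ be its extreme points in cyclic order, and put
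$$l_k=|w_{k+1}-w_k|,\qquad t_k=\frac{w_{k+1}-w_k}{l_k},\qquad c_k=t_{k-1}-t_k .$$
After a small displacement these points are still the vertices of a convex polygon, and
$$dL=\operatorname{Re}\sum_k\bar c_k\,dw_k .$$
Each $|c_k|$ is at most the exterior angle at $w_k$, so $\sum|c_k|\le2\pi$.

Let $g$ be the Green function of $\Omega$ with pole at $\infty$. The next lemma is an instance of Schiffer's interior variation.

**Lemma 2.** *For finite $w\in\Omega$,*
$$\Big(2\frac{\partial g}{\partial w}\Big)^2=Q(w):=\frac1L\sum_{k=1}^m\frac{\bar c_k}{w-w_k}.\tag{3}$$

*Proof.* For a probability measure $\nu$ on $E$, write
$$I(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y),\qquad C_\nu=\int\frac{d\nu(x)}{w-x}.$$
The equilibrium measure $\omega$ is the unique maximizer of $I$. It satisfies $I(\omega)=0$ and $C_\omega=2\,\partial g/\partial w$.

For small complex $\varepsilon$, the map $x\mapsto x+\varepsilon/(x-w)$ is injective on $E$. Its image $E_\varepsilon$ is a continuum, and
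$$\log\operatorname{cap}E_\varepsilon=\max_\nu\big\{I(\nu)-\operatorname{Re}(\varepsilon C_\nu^2)\big\}+O(|\varepsilon|^2).$$
As $\varepsilon\to0$ the maximizers converge weakly to $\omega$, by upper semicontinuity of $I$ and uniqueness. Therefore
$$\log\operatorname{cap}E_\varepsilon=-\operatorname{Re}(\varepsilon C_\omega^2)+o(|\varepsilon|).$$
The logarithm of the perimeter changes by $-\operatorname{Re}(\varepsilon Q(w))+O(|\varepsilon|^2)$. By extremality, this change is at most $\log\operatorname{cap}E_\varepsilon$. Since the argument of $\varepsilon$ is arbitrary, $C_\omega^2=Q(w)$. ∎

The second variation rests on the standard formula for the change of a Dirichlet integral under a quasiconformal map.

**Lemma 3.** *Let $V$ be a real Lipschitz function with compact support in the plane. Put*
$$p_k=\frac{l_k}{L},\qquad\beta_k=\frac{V(w_{k+1})-V(w_k)}{w_{k+1}-w_k}.$$
*Then*
$$\sum_kp_k|\beta_k|^2-\Big|\sum_kp_k\beta_k\Big|^2\le\frac1\pi\int_{\mathbb C}|\nabla V|^2\,|Q|\,dA .\tag{4}$$

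*Proof.* For small complex $\varepsilon$, the map $\Psi(w)=w+\varepsilon V(w)$ is a bi-Lipschitz homeomorphism of the plane, equal to the identity near $\infty$. Its complex dilatation is
$$\lambda=\frac{\varepsilon V_{\bar w}}{1+\varepsilon V_w}.$$
Let $T$ be large. The Dirichlet integral of $g$ over $\{0<g<T\}$ is $2\pi T$. That of $g\circ\Psi^{-1}$ over the image of this ring is $2\pi T+D$, where
$$D=\int_\Omega\Big(\frac{|1-\lambda g_w/\overline{g_w}|^2}{1-|\lambda|^2}-1\Big)|\nabla g|^2\,dA .$$

Put $c=\log\operatorname{cap}\Psi(E)$. The Green function of $\Psi(\Omega)$ equals $T-c+o(1)$ on the curve $g=T$, as $T\to\infty$. Dirichlet's principle therefore gives
$$\frac{2\pi T^2}{T-c+o(1)}\le2\pi T+D,$$
and so $c\le D/2\pi$. The displaced polygon has perimeter $L\sum p_k|1+\varepsilon\beta_k|$. By extremality,
$$\log\sum_kp_k|1+\varepsilon\beta_k|\le\frac{D}{2\pi}.\tag{5}$$

Average (5) over the argument of $\varepsilon$. The mean of the left side is
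$$\frac{|\varepsilon|^2}{4}\Big(\sum_kp_k|\beta_k|^2-\Big|\sum_kp_k\beta_k\Big|^2\Big)+O(|\varepsilon|^3).$$
The bracket in the formula for $D$ equals
$$-2\operatorname{Re}(\lambda g_w/\overline{g_w})+2|\lambda|^2+O(|\varepsilon|^3).$$
Its first term has mean zero, because $\lambda$ is holomorphic in $\varepsilon$ and vanishes at $\varepsilon=0$. The mean of the right side of (5) is thus
$$\frac{|\varepsilon|^2}{\pi}\int_\Omega|V_{\bar w}|^2|\nabla g|^2\,dA+O(|\varepsilon|^3).$$
Finally $|V_{\bar w}|^2=|\nabla V|^2/4$, and $|\nabla g|^2=|Q|$ on $\Omega$ by Lemma 2. ∎

*Proof of Theorem 3.* We bound $m$ independently of $n$. Let $\kappa$ be the measure with mass $|c_k|$ at $w_k$. Its total mass is at most $2\pi$, and
$$|Q(w)|\le\frac1L\int\frac{d\kappa(y)}{|w-y|}.$$
Call a side of $K$ *short* if its length is at most $L/(8\pi^2)$. Fewer than $79$ sides are not short.

Let $a$ be either endpoint of a short side of length $l$, and put $B=256\pi$. Let $V=1$ on $|w-a|\le e^{-B}l$ and $V=0$ on $|w-a|\ge l$. In between, let
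$$V(w)=\frac1B\log\frac{l}{|w-a|}.$$
The chosen side contributes $1/(Ll)$ to $\sum p_k|\beta_k|^2$. Also
$$\Big|\sum_kp_k\beta_k\Big|=\frac1L\Big|\sum_k\bar c_kV(w_k)\Big|\le\frac{2\pi}{L}.$$
The left side of (4) is therefore at least $1/(2Ll)$, and we obtain
$$\int J\,d\kappa\ge\frac{\pi}{2l},\qquad\text{where}\quad J(y)=\int\frac{|\nabla V(w)|^2}{|w-y|}\,dA(w).\tag{6}$$

Suppose that $|y-a|\ge l/4$. Since $\int|\nabla V|^2dA=2\pi/B$, the region $|w-y|\ge l/8$ contributes at most $16\pi/(Bl)$ to $J(y)$. On the remaining disc $|\nabla V|\le8/(Bl)$, so that disc contributes at most $16\pi/(B^2l)$. Hence
$$J(y)\le\frac{32\pi}{Bl}=\frac1{8l}.$$
Such points $y$ contribute at most $\pi/(4l)$ to the integral in (6).

For every $y$ we have
$$J(y)\le\frac{e^{2B}}{B^2l^2}\cdot2\pi l\le\frac{e^{2B}}{l}.$$
It follows from (6) that the disc of radius $l/4$ about $a$ has $\kappa$-measure at least $\eta=\frac\pi4e^{-2B}$.

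To a short side $[w_k,w_{k+1}]$ associate the set
$$Z_k=\{(y,y'):|y-w_k|\le l_k/4,\ |y'-w_{k+1}|\le l_k/4\}.$$
We have shown that $(\kappa\times\kappa)(Z_k)\ge\eta^2$.

If $(y,y')\in Z_k$ and $d=|y-y'|$, then $2d/3\le l_k\le2d$, and the side lies in the disc of radius $5d/2$ about $y$. By convexity, the part of $\partial K$ in that disc has length at most $5\pi d$. So each pair $(y,y')$ belongs to fewer than $24$ of the sets $Z_k$. Consequently
$$m\le N:=79+\lceil96\pi^2\eta^{-2}\rceil .$$

Thus $\alpha_n=\alpha_N$ for all $n\ge N$, and hence $\alpha=\alpha_N$. Take $E$ and $K$ extremal for $n=N$. The convex hull of $E$ contains $K$ and has perimeter at most $\alpha=L$, so it equals $K$. A continuum of smaller capacity through the vertices would have ratio greater than $\alpha$, which is impossible. ∎

## 5. Triangles

We need the classical solution of Chebotarev's problem, due to Lavrentiev and Grötzsch; see [3], [4] and [5]. Given three non-collinear points $w_1,w_2,w_3$, there is a unique continuum of least capacity containing them. It consists of three analytic arcs, which join a fourth point $\zeta$ to the $w_k$ and are otherwise disjoint. Its Green function satisfies
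$$\Big(2\frac{\partial g}{\partial w}\Big)^2=\frac{w-\zeta}{(w-w_1)(w-w_2)(w-w_3)}.\tag{7}$$
Along the open arcs, the right side multiplied by $dw^2$ is negative.

*Proof of Theorem 4.* Take $n=3$ in §4, and let $E$ and $K$ be any extremal pair. Then $E$ has least capacity among continua containing the vertices. The function $Q$ of (3) is therefore the right side of (7).

*The point $\zeta$ is the incentre of $K$.* Let $o$ be the incentre, $\rho$ the inradius, $A_k$ the angle at $w_k$, and $e_k$ the unit vector from $o$ towards $w_k$. Then
$$c_k=2\cos(A_k/2)\,e_k,\qquad w_k-o=\frac{\rho\,e_k}{\sin(A_k/2)},$$
so that
$$\overline{Q(o)}=-\frac1{L\rho}\sum_ke_k^2\sin A_k .$$
The outer unit normals of the two sides at $w_k$ are $e_k\exp(\pm i(\pi-A_k)/2)$. Their squares differ by $2ie_k^2\sin A_k$. The sum therefore telescopes to zero, and $\zeta=o$.

*The periods of $\sqrt Q\,dw$ are purely imaginary.* Consider the double cover of the plane branched over $\zeta,w_1,w_2,w_3$. The complement of the lift of $E$ consists of two punctured discs, so every closed curve on the cover can be deformed into the lift of $E$. The real part of $\sqrt Q\,dw$ vanishes along that lift, which proves the assertion.

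The straight segment from $w_1$ to $\zeta$, traversed in both directions, lifts to a closed curve. Hence
$$\operatorname{Re}\int_{[w_1,\zeta]}\sqrt Q\,dw=0 .\tag{8}$$

*The triangle is equilateral.* Choose coordinates in which
$$w_1=0,\qquad\zeta>0,\qquad w_2=ae^{i\theta},\qquad w_3=be^{-i\theta},$$
where $a,b>0$ and $\theta=A_1/2$. For $0<x<\zeta$,
$$\operatorname{Im}\big[(x-w_2)(x-w_3)\big]=-x(a-b)\sin\theta .$$
If $a\ne b$, then $Q(x)$ is never real on this interval. The real part of a continuous branch of $\sqrt Q$ is then nonzero and of constant sign, contrary to (8). So the two sides at $w_1$ are equal, and the same argument applies at each vertex.

For an equilateral triangle centred at $0$ with a vertex at $R>0$, we have $Q(w)=w/(w^3-R^3)$. The three arcs from $0$ along which $Q\,dw^2<0$ are the segments to the vertices. Thus $E$ is similar to $E^*$, and $\alpha_3=P(E^*)$. ∎

## 6. Related questions

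The sequence $\alpha_n$ begins at the conjectured value, is eventually constant, and stays below $8.598$. What remains of the classical problem can therefore be stated as follows.

**Conjecture.** *For every $n\ge4$ we have $\alpha_n=\alpha_3$.*

The first-order condition (3) does not by itself exclude polygons with more vertices. It is satisfied by every regular star $\{w:w^m\in[0,4]\}$ with $m\ge3$, whose hull has perimeter $2m\,4^{1/m}\sin(\pi/m)$. Our use of the second-order condition (4) is crude. It would be useful to know whether better test functions reduce the possible number of vertices to a range that can be checked.
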